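# Short proofs of the kernel lower bounds for clique cover and graph separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cygan, Kratsch, Pilipczuk, Pilipczuk and Wahlström proved that Edge Clique Cover, Directed Multiway Cut, Multicut and $k$-Way Cut have no polynomial kernels unless NP ⊆ coNP/poly. We give a simpler proof of the whole theorem. For Edge Clique Cover we use a single short reduction from 3-colouring and no composition. It also rules out subexponential kernels unless P = NP. For the cut problems we compose instances of classical problems directly, with no promise problems and no case analysis.

## 1. Introduction

We consider the following problems on simple unweighted graphs and digraphs.

- **Edge Clique Cover** (parameter $k$). Can the edges of a given graph be covered by at most $k$ cliques?
- **$k$-Way Cut** (parameter $b$). Given a connected graph and an integer $k$, can we delete at most $b$ edges and leave at least $k$ components?
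- **Multicut** (parameter $b$). Given a graph and a set of vertex pairs, called *requests*, can we delete at most $b$ edges so that no request is joined by a path? The vertex version deletes vertices instead.
- **Directed Multiway Cut** (parameter $b$). Given a digraph and a set of terminals, can we delete at most $b$ arcs so that no terminal reaches another? The vertex version deletes non-terminal vertices instead.

A *kernel* of size $g$ is a polynomial-time algorithm that maps each instance with parameter $\kappa$ to an equivalent instance of total size at most $g(\kappa)$.

**Theorem 1** (Cygan et al. [4]). *Unless NP ⊆ coNP/poly, none of these problems has a polynomial kernel. This holds for the edge and vertex versions of Multicut, and for both versions of Directed Multiway Cut even with two terminals.*

Theorem 1.1 in the arXiv version of [4] omits the word "Directed", but its abstract and proof concern the directed problem. Polynomial kernelization of undirected Multiway Cut remains open [9].

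### Previous proofs

I know three routes to the result for Edge Clique Cover.

1. The proof in [4] first builds an AND-composition using modular arithmetic. It then proves an auxiliary "compression" problem NP-hard, adds instance-selector gadgets, and proves an exchange lemma for these gadgets.
2. One can stop after the AND-composition and apply Drucker's theorem on AND-compression [8], which is itself difficult.
3. Cygan, Pilipczuk and Pilipczuk [5] reduce 3-SAT to instances with $k=O(\log n)$, which gives the strongest known bounds. They need structural lemmas on covers of cocktail party graphs, two assignment gadgets, clause gadgets and a guard gadget. Chandran, Issac and Karrenbauer [3] give a 3-SAT reduction with logarithmic parameter for the related Biclique Cover problem. They deduce that it has no subexponential kernel unless P = NP.

For the three cut problems, the simplest proofs I know are those of [4].

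### What is new

The contribution is the proof, not the statement.

| Problem | Earlier proof | This proof |
|---|---|---|
| Edge Clique Cover | One of the three routes above | Two cliques and $O(\log n)$ further vertices; no composition theorem |
| Multicut | A promise problem with three conditions, its NP-hardness via isolating cuts, and a case analysis | Arbitrary 3-Terminal Cut instances on one ring; no cases |
| $k$-Way Cut | Three scales of edge weights, a convexity estimate, and removal of the weights | A disjoint union and one extra clique; no weights |
| Directed Multiway Cut | A second promise problem, based on the hardness result of [12], and a chain of instances | The chain already built for Multicut, with arcs added |

The main gains are in the first three rows. The original proof for Directed Multiway Cut was already short. The saving there is that it no longer needs a source problem of its own. Borrowed ideas are credited in each section.

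### Results used

We use only two standard facts.

**Fact A.** The following problems are NP-hard under many-one reductions:

- 3-colouring of graphs of maximum degree at most 4 [11];
- Clique [13];
- 3-Terminal Cut [6]: given an unweighted graph $G$, three vertices $x,y,z$ and an integer $p\le |E(G)|$, can at most $p$ edges be deleted to separate $x,y,z$ pairwise?

**Fact B** (cross-composition; [2, Corollary 2 of the arXiv version], based on [10]). Let $L$ be an NP-hard language and $Q$ a parameterized problem. Fix a polynomial-time decidable equivalence relation under which the strings of length at most $N$ form $N^{O(1)}$ classes. Suppose a polynomial-time algorithm maps any $t$ equivalent strings of length at most $N$ to one instance of $Q$ such that

- its parameter is at most $(N+\log t)^{O(1)}$, and
- it is a yes-instance if and only if at least one of the strings is in $L$.

Then $Q$ has no polynomial kernel, and no polynomial compression into any language, unless NP ⊆ coNP/poly.

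As usual, malformed strings form one class and are mapped to a fixed no-instance.

## 2. Edge Clique Cover

Let $G=(V,E)$ have $n\ge2$ vertices and maximum degree at most 4. Write $N[v]$ and $N[X]$ for closed neighbourhoods in $G$.

**Lemma 2.** *In polynomial time one can find a family $\mathcal X$ of at most $34\lceil\log_2 n\rceil$ subsets of $V$ with this property: for all distinct non-adjacent $u,v$, some $X\in\mathcal X$ has $u\in X$ and $v\notin N[X]$.*

*Proof.* Each vertex has at most 16 other vertices within distance two. So we can greedily partition $V$ into 17 classes such that each $N[v]$ has at most one vertex in each class. Label the vertices with distinct strings of $\lceil\log_2 n\rceil$ bits. For each class $C$, position $j$ and bit $\beta$, put into $\mathcal X$ the set of vertices of $C$ whose $j$-th bit is $\beta$.

Given $u$ and $v$, let $C$ be the class of $u$. The set $C\cap N[v]$ has at most one vertex, and that vertex is not $u$. Choose a position $j$ where its label differs from that of $u$, or any $j$ if the set is empty. The vertices of $C$ that agree with $u$ in position $j$ form a set $X\in\mathcal X$ that contains $u$ and misses $N[v]$. Hence $v\notin N[X]$. ∎

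**Theorem 3.** *In polynomial time one can compute a graph $H$ and an integer $k\le 34\lceil\log_2 n\rceil+5$ such that $G$ is 3-colourable if and only if the edges of $H$ can be covered by at most $k$ cliques.*

*Proof.* Take two disjoint cliques $\{a_v:v\in V\}$ and $\{b_v:v\in V\}$. Join $a_u$ to $b_v$ whenever $uv\notin E$. In particular each $a_vb_v$ is an edge, which we call a *rung*.

Add $\emptyset$ and $V$ to the family $\mathcal X$ of Lemma 2. For $X\in\mathcal X$ let
$$K_X=\{a_u:u\in X\}\cup\{b_v:v\notin N[X]\}.$$
Each $K_X$ is a non-empty clique containing no rung. Together these cliques cover all edges other than the rungs: $K_V$ and $K_\emptyset$ are the two initial cliques, and Lemma 2 handles the edges $a_ub_v$ with $u\ne v$.

To obtain $H$, add for each $X\in\mathcal X$ a new vertex $w_X$ with neighbourhood $K_X$. Put $k=|\mathcal X|+3$.

Suppose $G$ is 3-colourable. The cliques $K_X\cup\{w_X\}$ cover all edges of $H$ except the rungs. For each colour class $I$, the set $\{a_v,b_v:v\in I\}$ is a clique, and these three cliques cover the rungs.

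Conversely, take a cover by at most $k$ cliques. The vertices $w_X$ are non-isolated and pairwise non-adjacent, so at least $|\mathcal X|$ of the cliques contain such a vertex. None of those cliques contains a rung. Hence at most three cliques cover all the rungs. Colour each $v$ by one of them that contains $a_vb_v$. If $u$ and $v$ get the same colour, then $a_ub_v$ is an edge of $H$, so $uv\notin E$. ∎

**Corollary 4.** *Unless P = NP, Edge Clique Cover has no kernel of size $2^{o(k)}$.*

*Proof.* Edge Clique Cover is in NP. By Fact A and Theorem 3, any instance of length $N$ can be mapped in polynomial time to an equivalent instance with $k=O(\log N)$. The kernel then gives an equivalent instance of length $N^{o(1)}$. This is less than $N$ whenever $N$ exceeds a suitable constant. After at most $N$ repetitions the instance has constant size, and we solve it by brute force. ∎

Since P = NP implies NP ⊆ coNP/poly, this proves Theorem 1 for Edge Clique Cover.

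**Further consequences.** Deciding the OR, or the AND, of $t$ SAT instances of length at most $N$ is a problem in NP. It therefore reduces to Edge Clique Cover with $k=O(\log(tN))$. So Theorem 3 yields both kinds of composition obtained in [4], and Fact B excludes polynomial compressions. It also yields the double-exponential lower bound of [5]. An algorithm with running time $2^{2^{o(k)}}|V(H)|^{O(1)}$ would solve 3-SAT instances of length $N$ in time $2^{N^{o(1)}}$, contradicting the Exponential Time Hypothesis.

**Credit.** Encoding colours by rungs goes back to Orlin [15]. It appears in [4] in an auxiliary NP-hardness proof, with one forcing vertex for each non-rung edge. Forcing $O(\log n)$ cliques by added vertices is from [5]. Alon [1] proved that complements of bounded-degree graphs have clique covers of logarithmic size. Lemma 2 is an explicit form of that fact, and [14] has a related construction. The new observation is that these ideas alone suffice: when $G$ has bounded degree, the classical colouring reduction needs only logarithmically many forcing vertices.

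## 3. $k$-Way Cut

Take Clique instances $(G_1,\ell),\dots,(G_t,\ell)$, each with $n$ vertices, where $1\le\ell\le n$. Let $G$ be their disjoint union. Then $G$ has an $\ell$-clique if and only if some $G_i$ has one.

Add a clique $K$ on $\ell n^2+2$ new vertices. Join each $v\in V(G)$ to any $n^2-\deg_G(v)$ vertices of $K$. Now $v$ has degree exactly $n^2$ and at least $n^2-n+1$ neighbours in $K$. In particular, the new graph is connected. Put
$$k=\ell+1,\qquad b=\ell n^2-\binom{\ell}{2}.$$

**Proposition 5.** *This is a yes-instance of $k$-Way Cut if and only if $G$ has an $\ell$-clique.*

*Proof.* A set $Y$ of $\ell$ vertices of $G$ is incident with exactly $\ell n^2-|E(G[Y])|$ edges. This number is at most $b$ if and only if $Y$ is a clique. So an $\ell$-clique gives a solution: delete all edges incident with it.

Conversely, consider a solution. Separating two vertices of $K$ takes at least $\ell n^2+1>b$ deletions, so $K$ stays inside one component. Let $Y$ be the set of vertices outside that component. All edges between $Y$ and $K$ are deleted. If $|Y|\ge \ell+1$, their number is at least
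$$(\ell+1)(n^2-n+1)=\ell n^2+n^2-(\ell+1)(n-1)\ge \ell n^2+1>b,$$
using $\ell\le n$. Hence $|Y|\le\ell$. But $Y$ contains at least $\ell$ components, so it consists of exactly $\ell$ isolated vertices. Thus all edges incident with $Y$ are deleted, and $Y$ is a clique by the first paragraph. ∎

Since $b\le n^3$, Fact B proves Theorem 1 for $k$-Way Cut, with instances grouped by $(n,\ell)$.

**Credit.** Equalizing degrees by edges to large cliques is the idea behind the W[1]-hardness proof of Downey et al. [7]. The point here is that the budget depends only on $\ell$ and a bound on the degrees, so taking a disjoint union does not increase it.

## 4. Multicut and Directed Multiway Cut

In Sections 4.1 and 4.2 we allow parallel edges and arcs. In the directed problem we also allow undirected edges, which can be traversed both ways and cost one deletion. Section 4.3 removes these conveniences and treats the vertex versions.

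Take 3-Terminal Cut instances $(G_i,x_i,y_i,z_i,p)$, for $i=1,\dots,t$, with the same $p$ and disjoint vertex sets. Identify $y_i$ with $x_{i+1}$ for each $i<t$, and write
$$x_i=c_{i-1},\qquad y_i=c_i.$$

A *bundle* is a set of $p+1$ new parallel edges or arcs. For each $i$, add a bundle $B_i$ of edges between $c_{i-1}$ and $c_i$. Call the resulting graph the *chain*.

A deletion set *breaks* a bundle if it contains the whole bundle. We use the following count twice.

> **(∗)** A deletion set of size at most $q(p+1)+p$ breaks at most $q$ bundles. If it breaks $q$ bundles, it contains at most $p$ edges of the graphs $G_i$.

### 4.1 Multicut

Close the chain into a ring. That is, add vertices $c_{t+1},\dots,c_{2t-1}$, read indices modulo $2t$, and add a bundle $B_j$ between $c_{j-1}$ and $c_j$ for $t<j\le 2t$. The *ring* consists of all vertices $c_j$ and all bundles $B_j$. The *antipode* of $c=c_j$ is $\bar c=c_{j+t}$.

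The budget is $b=2(p+1)+p$. The requests are

- $\{c,\bar c\}$ for every ring vertex $c$, and
- $\{z_i,\bar x_i\}$ and $\{z_i,\bar y_i\}$ for $1\le i\le t$.

For $1\le i\le t$, removing $B_i$ and $B_{i+t}$ splits the ring into two *halves*:
$$y_i=c_i,\ c_{i+1},\ \dots,\ c_{i+t-1}=\bar x_i
\qquad\text{and}\qquad
\bar y_i=c_{i+t},\ \dots,\ c_{i+2t-1}=x_i .$$
Every ring vertex lies in the opposite half from its antipode.

**Proposition 6.** *This Multicut instance has a solution if and only if some input instance has one.*

*Proof.* Let $F_i$ solve instance $i$, and delete $F_i\cup B_i\cup B_{i+t}$. For $j\ne i$, the graph $G_j$ meets the ring only in $x_j$ and $y_j$, which lie in the same half. The graph $G_i-F_i$ connects no two of $x_i,y_i,z_i$. So the two halves and $z_i$ lie in three different components. This separates the requests $\{c,\bar c\}$ and both requests of $z_i$. For $j\neq i$, the only half that $z_j$ can reach is the one containing $x_j$ and $y_j$, whereas $\bar x_j$ and $\bar y_j$ lie in the other.

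Conversely, let $F$ be a solution. Any $t$ consecutive bundles join an antipodal pair, so $F$ breaks one of them. Let $B_i$ be a broken bundle. Each of the two lists
$$B_{i+1},\dots,B_{i+t}\qquad\text{and}\qquad B_{i+t},\dots,B_{i+2t-1}$$
contains a broken bundle. Neither list contains $B_i$, and they share only $B_{i+t}$. By (∗) at most two bundles are broken, so these are exactly $B_i$ and $B_{i+t}$. Exchanging their names if necessary, assume $1\le i\le t$.

Both halves remain connected, so $y_i$ is connected to $\bar x_i$ and $x_i$ is connected to $\bar y_i$. The requests $\{x_i,\bar x_i\}$, $\{z_i,\bar x_i\}$ and $\{z_i,\bar y_i\}$ therefore force $x_i,y_i,z_i$ into three different components. By (∗), $F$ contains at most $p$ edges of $G_i$. These edges solve instance $i$. ∎

### 4.2 Directed Multiway Cut

Start again from the chain. For each $i$, add a bundle of arcs from $z_i$ to $x_i$ and a bundle of arcs from $z_i$ to $y_i$. The terminals are $c_0$ and $c_t$, and the budget is $b=(p+1)+p$.

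**Proposition 7.** *This Directed Multiway Cut instance has a solution if and only if some input instance has one.*

*Proof.* Let $F_i$ solve instance $i$, and delete $F_i\cup B_i$. Let $L$ consist of the component of $x_i$ in $G_i-F_i$ and all vertices of the graphs $G_j$ with $j<i$. Let $R$ consist of the component of $y_i$ in $G_i-F_i$ and all vertices of the graphs $G_j$ with $j>i$. These sets are disjoint, with $c_0\in L$ and $c_t\in R$. Neither contains $z_i$, so no remaining edge or arc leads out of either set. Hence neither terminal reaches the other.

Conversely, a solution $F$ must break some $B_i$, since otherwise the path $c_0c_1\cdots c_t$ survives. By (∗) it breaks no other bundle and contains at most $p$ edges of $G_i$. So $c_0$ and $x_i$ reach each other, $y_i$ and $c_t$ reach each other, and $z_i$ reaches both $x_i$ and $y_i$. If $G_i-F$ connected $x_i$ to $y_i$ or to $z_i$, then $c_0$ would reach $c_t$. If it connected $y_i$ to $z_i$, then $c_t$ would reach $c_0$. Hence $F\cap E(G_i)$ solves instance $i$. ∎

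### 4.3 Simple graphs and vertex deletion

The following folklore transformations take polynomial time and preserve both the answer and the budget $b$.

1. *Removing undirected edges from the directed instance.* Replace each edge $e=uv$ by new vertices $e^-,e^+$ and the five arcs $ue^-$, $ve^-$, $e^-e^+$, $e^+u$, $e^+v$. Every path through the new vertices uses $e^-e^+$, so a solution never needs to delete any of the other four arcs. Deleting $e^-e^+$ has exactly the effect of deleting $e$.

2. *Removing parallel edges and arcs.* Subdivide every edge or arc once. Deleting either part has the effect of deleting the original. This gives the edge versions on simple graphs and digraphs.

3. *Passing to vertex deletion.* After step 2, replace every vertex other than the subdivision vertices by $b+1$ copies with the same neighbours, keeping arc directions. In Directed Multiway Cut, keep the two undeletable terminals as single vertices. In Multicut, replace each request $\{u,v\}$ by all requests between a copy of $u$ and a copy of $v$.

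   A set of at most $b$ deleted vertices leaves a copy of every old vertex. It is therefore a solution exactly when the edges or arcs whose subdivision vertices it contains form a solution before step 2. In particular, it does not matter whether Vertex Multicut allows the endpoints of requests to be deleted.

The budgets in Propositions 6 and 7 are $3p+2$ and $2p+1$. Fact B, with instances grouped by $p$, now applies to both versions of Multicut and to both versions of two-terminal Directed Multiway Cut. This completes the proof of Theorem 1. ∎

**Credit.** Chains of instances, heavy edges, and rings with requests between distant vertices all occur in [4]. The arcs leaving $z_i$ are a form of the known reduction from undirected multiway cut to the two-terminal directed problem (cf. [12]). The new step for Multicut is to place each instance in parallel with a bundle of a ring that has its own antipodal requests. The ring then selects an instance regardless of what happens inside the graphs $G_i$. This is why neither a promise nor a case analysis is needed.
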